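\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\kk{\Bbbk}
\renewcommand\aa{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\cc{\mathbf{c}}
\newcommand\ee{\mathbf{e}}
\newcommand\xx{\mathbf{x}}
\newcommand\del{\partial}
\newcommand\wt{\widetilde}
\newcommand\minus{\smallsetminus}
\DeclareMathOperator\rim{rim}
\DeclareMathOperator\shrub{shrub}
\DeclareMathOperator\circuit{circuit}

\begin{document}

\title{Sylvan resolutions from cubes and Cramer's rule}
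\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eagon, Miller, and Ordog gave a canonical, closed-form minimal free
resolution for every monomial ideal, over every field that is
torsionless for its Koszul simplicial complexes.  This note gives a
short, self-contained proof of their theorem.  In each degree, the
resolution is a quotient of the chain complex of a star-shaped union
of lattice cubes.  One unipotent change of basis shows that the kernel
is acyclic and produces the formula for the differential.  The
determinants in that formula enter through one vanishing statement,
which follows from Cramer's rule and the Cauchy--Binet formula over
the ground field itself.  The proof uses no spectral sequences, Tor,
pseudoinverse theory, or reduction from characteristic~$0$.  It also
yields the noncanonical sylvan resolutions over arbitrary fields.
\end{abstract}

\maketitle
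\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview}

Taylor wrote down a free resolution of an arbitrary monomial ideal in
1966 \cite{Tay66}.  About a decade later, Hochster expressed the ranks
in the minimal resolution through simplicial homology \cite{Hoc77}.  A
canonical combinatorial formula for the minimal differentials took
forty more years.  It is the \emph{canonical sylvan resolution} of
Eagon, Miller, and Ordog \cite[Theorem~3.7]{EMO20}, whose matrix
entries are sums over lattice paths decorated with higher-dimensional
spanning trees.  Their theorem is restated below as
Theorem~\ref{t:sylvan}.  The purpose of this note is to prove it, in
full generality, by a few pages of linear algebra.

\subsection{Prior work}\label{sub:prior}

The proof in \cite{EMO20} has a homological half and a combinatorial
half.  The first shows that a Koszul bicomplex resolves the ideal and
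then passes to a Wall complex, quoting \cite{Eag90} and
\cite[Lemma~3.5]{EFS03}.  The second starts from Berg's formula for
Moore--Penrose pseudoinverses over~$\CC$ \cite{Ber86}, deduces hedge
formulas for pseudoinverses and for orthogonal projections, and moves
these to positive characteristic by localizing~$\ZZ$.

The passage to the Wall complex can also be made by the homological
perturbation lemma \cite{Bro65,Gug72}.  Amelotte and Briggs apply that
lemma to resolutions of Stanley--Reisner rings \cite{AB24}.  The
closest recent work is that of Han \cite{Han26}, who combines it with
pseudoinverses over~$\CC$ to minimize cellular resolutions of toric
substacks, quoting the hedge formula from \cite{EMO20}.  Applied to
Theorem~\ref{t:sylvan}, this approach replaces the Wall complex but
keeps the Koszul bicomplex and the entire second half.  Yuzvinsky
\cite{Yuz99} and Tchernev \cite{Tch19} also obtain minimal resolutions
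from splittings, and Tchernev averages matroidal ones, but they start
from the lcm lattice and reach other formulas.

\subsection{Koszul simplicial complexes}\label{sub:koszul}

Fix a field~$\kk$ and a monomial ideal~$I$ in
$\kk[\xx]=\kk[x_1,\dots,x_n]$.  Identify subsets of $\{1,\dots,n\}$
with their indicator vectors.

\begin{defn}\label{d:koszul}
The \emph{Koszul simplicial complex} of~$I$ at $\bb\in\NN^n$ is
\[
  K^\bb=\{\tau\subseteq\{1,\dots,n\} \mid
  \bb-\tau\in\NN^n \text{ and } \xx^{\bb-\tau}\in I\}.
\]
\end{defn}

This complex has no faces when $\xx^\bb\notin I$.  It equals
$\{\varnothing\}$ exactly when $\xx^\bb$ is a minimal generator
of~$I$.  It is the familiar local picture of the staircase of~$I$
below~$\bb$; see \cite{MS05}.

\subsection{Methods}\label{sub:methods}

The plan of splitting each Koszul simplicial complex and then
expanding a product of matrices along lattice paths comes from
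\cite{Eag90,EMO20}.  Three observations shorten it.

First, there is no need to identify the weighted average of hedges
with a pseudoinverse.  The average factors as a right inverse composed
with a left inverse, so two of the three identities required of a
splitting hold for any weights that sum to~$1$.  The third says that a
certain determinant has a zero column (Lemma~\ref{l:cramer}).  This
replaces the second half of the original proof, in all characteristics
at once.  The computation in the lemma is the classical one behind the
determinantal formula for least squares \cite{Jac41,BT90}.

Second, the faces of all the complexes~$K^\bb$ together are the unit
cubes in the staircase of~$I$, each recorded by its top corner.  Hence
the exactness that the Koszul bicomplex supplies in \cite{EMO20}
amounts to the contractibility of a star-shaped set
(Lemma~\ref{l:cubes}).  Testing exactness degree by degree on a cell
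complex is the method of \cite{BS98}.

Third, only a quotient map onto the minimal complex is needed, not a
deformation retraction.  Lemma~\ref{l:cancel} is a special case of the
perturbation lemma, and the idea of dividing by an acyclic subcomplex
is that of \cite[Lemma~3.5]{EFS03} and of algebraic Morse theory
\cite{Sko06}.  In the proof given here, one automorphism gives both
the acyclicity and the formula for the differential.

\subsection{Logical structure}\label{sub:logic}

Sections~\ref{s:hedges} and~\ref{s:sylvan} recall the definitions from
\cite{EMO20} and state the theorem, and Section~\ref{s:example} gives
an example.  Sections~\ref{s:split}, \ref{s:cubes}, and~\ref{s:cancel}
establish the three observations independently of one another.
Section~\ref{s:proof} combines them.  No result from the papers above
is used.  Beyond basic linear algebra and homology, the only input is
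the Cauchy--Binet formula: if $A$ and~$B$ are $m\times r$ matrices
over a field, then $\det(A^\top B)=\sum_S\det A_S\det B_S$, where $S$
runs over the sets of $r$ rows and $A_S$, $B_S$ are the submatrices on
those rows.

\subsection{Conventions}\label{sub:conv}

\begin{conv}
For a simplicial complex~$K$ on $\{1,\dots,n\}$, let $K_i$ be the set
of faces with $i+1$ elements.  Write $\wt C_iK=\kk\{K_i\}$, $\wt
Z_iK$, $\wt B_iK$, and $\wt H_iK$ for reduced chains, cycles,
boundaries, and homology over~$\kk$.  A superscript~$\ZZ$ indicates
integer coefficients.  The boundary map is
\[
  \del\tau=\sum_{k\in\tau}\varepsilon(k,\tau)\,(\tau\minus k),
  \qquad\text{where }
  \varepsilon(k,\tau)=(-1)^{\#\{j\in\tau\,\mid\,j<k\}}.
\]
The order $\preceq$ on~$\NN^n$ is coordinatewise, and
$\ee_1,\dots,\ee_n$ is the standard basis.  The empty matrix has
determinant~$1$.
\end{conv}

\section{Hedges and their matrices}\label{s:hedges}

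Fix a simplicial complex~$K$.

\begin{defn}\label{d:hedge}
A set $T\subseteq K_i$ is a \emph{shrubbery} if $\del$ maps $\kk\{T\}$
isomorphically onto $\wt B_{i-1}K$.  A set $S\subseteq K_i$ is a
\emph{stake set} if coordinate projection maps $\wt B_iK$
isomorphically onto $\kk\{S\}$.  A \emph{hedge} of dimension~$i$ is a
pair $(S,T)$ consisting of a stake set $S\subseteq K_{i-1}$ and a
shrubbery $T\subseteq K_i$.
\end{defn}

\begin{defn}\label{d:chains}
These data determine three kinds of chains.
\begin{enumerate}
\item
For a stake set $S\subseteq K_i$ and $\tau\in K_i$, the \emph{hedge
rim} $\rim_S(\tau)$ is the unique chain that differs from~$\tau$ by a
boundary and has coefficient~$0$ on every face in~$S$.
\item
For a hedge $(S,T)$ and $\sigma\in S$, the \emph{shrub}
$\shrub_{ST}(\sigma)$ is the unique chain in~$\kk\{T\}$ whose boundary
has the same coefficients on~$S$ as $\sigma$ does.  For $\sigma\notin
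S$, set $\shrub_{ST}(\sigma)=0$.
\item
For a shrubbery $T\subseteq K_i$ and $\sigma\in K_i$, the
\emph{circuit} $\circuit_T(\sigma)$ is the unique cycle in
$\sigma+\kk\{T\}$.
\end{enumerate}
\end{defn}

\begin{defn}\label{d:matrices}
Choose a basis of each free abelian group $\wt B_i^\ZZ K$.  Let $M_i$
be the matrix of the inclusion $\wt B_i^\ZZ K\hookrightarrow\wt
C_i^\ZZ K$, and let $N_i$ be the matrix of the boundary map $\wt
C_i^\ZZ K\twoheadrightarrow\wt B_{i-1}^\ZZ K$.  Thus
\begin{equation}\label{eq:factor}
  \del_i=M_{i-1}N_i \qquad\text{and}\qquad N_iM_i=0.
\end{equation}
Write $M_S$ for the maximal square submatrix of~$M_i$ with row set
$S\subseteq K_i$, and $N_T$ for the maximal square submatrix of~$N_i$
with column set $T\subseteq K_i$.  Their squared determinants do not
depend on the chosen bases.  Summing over all such submatrices, set
\[
  \Delta_i^SK=\sum_S\det(M_S)^2
  \qquad\text{and}\qquad
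  \Delta_i^TK=\sum_T\det(N_T)^2.
\]
The field $\kk$ is \emph{torsionless} for~$K$ if, for all~$i$, these
two integers and the order of the torsion subgroup of $\wt C_i^\ZZ
K/\wt B_i^\ZZ K$ are nonzero in~$\kk$.
\end{defn}

\begin{remark}\label{r:field}
The condition on torsion keeps $M_i$ injective over~$\kk$, by Smith
normal form, and $N_{i+1}$ stays surjective over any field.  So the
columns of~$M_i$ form a basis of~$\wt B_iK$.  Consequently $S$ is a
stake set exactly when $\det M_S\neq0$ in~$\kk$, and $T$ is a
shrubbery exactly when $\det N_T\neq0$ in~$\kk$.  Restricting the two
sums to stake sets and shrubberies, as in
\cite[Definition~2.13]{EMO20}, therefore does not change their values
in~$\kk$.  In that paper $M_S$ and~$N_T$ are called $\del_S$
and~$\del_T$.
\end{remark}

\section{The canonical sylvan resolution}\label{s:sylvan}

Fix $i\geq0$ and $\aa\prec\bb$ in~$\NN^n$, and assume that $\kk$ is
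torsionless for every Koszul simplicial complex of~$I$.

\begin{defn}\label{d:hedgerow}
Let $\Lambda(\aa,\bb)$ be the set of lattice paths
$\lambda=(\bb_0,\dots,\bb_\ell)$ from $\bb_0=\bb$ to $\bb_\ell=\aa$
with steps of the form $\bb_j=\bb_{j-1}-\ee_{k_j}$.  A \emph{hedgerow}
on~$\lambda$ consists of a stake set $S^0\subseteq K_i^\bb$, a hedge
$(S^j,T^j)$ of dimension~$i$ in~$K^{\bb_j}$ for each $0<j<\ell$, and a
shrubbery $T^\ell\subseteq K_{i-1}^\aa$.  Set
\[
  \Delta_{i,\lambda}
  =\Delta_i^SK^\bb\cdot
  \prod_{j=1}^{\ell-1}
  \bigl(\Delta_{i-1}^SK^{\bb_j}\cdot\Delta_i^TK^{\bb_j}\bigr)
  \cdot\Delta_{i-1}^TK^\aa.
\]
\end{defn}

\begin{defn}\label{d:fence}
A \emph{chain-link fence} $\varphi$ along~$\lambda$ from $\tau\in
K_i^\bb$ to $\sigma\in K_{i-1}^\aa$ is a hedgerow on~$\lambda$
together with a sequence of faces
\[
  \tau,\ \tau_0,\ \sigma_1,\ \tau_1,\ \dots,\
  \sigma_{\ell-1},\ \tau_{\ell-1},\ \sigma_\ell,\ \sigma,
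\]
with $\tau_j\in K_i^{\bb_j}$ and $\sigma_j\in K_{i-1}^{\bb_j}$, linked
as follows.
\begin{enumerate}
\item
The face $\tau_0$ has nonzero coefficient in $\rim_{S^0}(\tau)$.  This
link has weight $\det(M_{S^0})^2$ times that coefficient.
\item
For $0<j\leq\ell$, the face $\tau_{j-1}$ contains~$k_j$, and
$\sigma_j=\tau_{j-1}\minus k_j$.  This link has weight
$\varepsilon(k_j,\tau_{j-1})$.
\item
For $0<j<\ell$, the face $\tau_j$ has nonzero coefficient in
$\shrub_{S^jT^j}(\sigma_j)$.  This link has weight
$\det(M_{S^j})^2\det(N_{T^j})^2$ times that coefficient.
\item
The face $\sigma$ has nonzero coefficient in
$\circuit_{T^\ell}(\sigma_\ell)$.  This link has weight
$\det(N_{T^\ell})^2$ times that coefficient.
\end{enumerate}
The \emph{weight} $w_\varphi$ is the product of the weights of the
links.  The set of these fences is $\Phi_{\sigma\tau}(\lambda)$.
\end{defn}

\begin{defn}\label{d:sylvan}
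The \emph{canonical sylvan homomorphism} $D^{\aa\bb}\colon\wt
C_iK^\bb\to\wt C_{i-1}K^\aa$ has matrix entries
\[
  D^{\aa\bb}_{\sigma\tau}
  =\sum_{\lambda\in\Lambda(\aa,\bb)}\frac1{\Delta_{i,\lambda}}
  \sum_{\varphi\in\Phi_{\sigma\tau}(\lambda)}w_\varphi.
\]
\end{defn}

\begin{thm}[{Eagon--Miller--Ordog \cite[Theorem~3.7]{EMO20}}]\label{t:sylvan}
Let $\kk$ be torsionless for every Koszul simplicial complex of the
monomial ideal~$I$.  Then each $D^{\aa\bb}$ takes $\wt Z_iK^\bb$ into
$\wt Z_{i-1}K^\aa$ and kills $\wt B_iK^\bb$, so it induces a map $\wt
H_iK^\bb\to\wt H_{i-1}K^\aa$.  The $\NN^n$-graded free modules
\[
  F_i=\bigoplus_{\bb\in\NN^n}\wt H_{i-1}K^\bb\otimes_\kk\kk[\xx](-\bb),
\]
with the maps $F_{i+1}\to F_i$ given by
\[
  [z]\otimes1\longmapsto
  \sum_{\aa\prec\bb}[D^{\aa\bb}z]\otimes\xx^{\bb-\aa}
  \qquad\text{for }z\in\wt Z_iK^\bb,
\]
form a minimal free resolution of~$I$.
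\end{thm}

The proof appears in Section~\ref{s:proof}.

\section{Example: averaging one lattice point at a time}\label{s:example}

\begin{example}
Let $I=\langle xy,y^3,z\rangle$ in characteristic~$0$.  The only path
from $\bb=131$ to $\aa=111$ passes through~$121$, and all squared
determinants of stake sets and shrubberies along it equal~$1$.  Follow
the oriented edge $yx=-xy$, whose boundary is $x-y$.

The complex $K^{131}$ is a hollow triangle, so $yx$ is its own hedge
rim.  Deleting~$y$ leaves the vertex~$x$ of~$K^{121}$, which is the
path with edges $yx$ and~$zy$.  For the stake sets $\{x,z\}$,
$\{x,y\}$, and $\{y,z\}$, the shrubs of~$x$ are $yx$, $yx+zy$,
and~$0$, with average $\frac23yx+\frac13zy$.  Deleting~$y$ again
leaves $\frac23x-\frac13z$.  In $K^{111}$, the average circuit of a
vertex~$v$ is $v-\frac13(x+y+z)$.  Hence
\[
  D^{111,131}(yx)=\tfrac19(5x-y-4z),
\]
which agrees with the sum over twelve fences in
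\cite[Example~4.3]{EMO20}.
\end{example}

\section{Hedge averages and Cramer's rule}\label{s:split}

\begin{defn}\label{d:splitting}
A \emph{splitting} of a chain complex $(C,\del)$ of vector spaces is a
linear map $h\colon C\to C$ of degree~$+1$ with
\[
  \del h\del=\del,\qquad h\del h=h,\qquad h^2=0.
\]
\end{defn}

\begin{defn}\label{d:plus}
Let $M$ be an $m\times r$ matrix over~$\kk$ such that
$\Delta=\sum_S\det(M_S)^2\neq0$, where $S$ runs over the sets of $r$
rows.  When $\det M_S\neq0$, let $M_S^-$ be the matrix of the map
$v\mapsto M_S^{-1}v_S$, where $v_S$ is the restriction of~$v$ to~$S$.
Summing over these sets~$S$, define
\[
  M^+=\frac1\Delta\sum_S\det(M_S)^2\,M_S^-.
\]
For an $r\times m$ matrix~$N$ whose transpose satisfies the same
hypothesis, define $N_T^-$ and~$N^+$ to be the transposes of
$(N^\top)_T^-$ and~$(N^\top)^+$.  Thus $N_T^-$ is $N_T^{-1}$ followed
by the inclusion of~$\kk\{T\}$ into~$\kk^m$.
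\end{defn}

Each $M_S^-$ is a left inverse of~$M$, each $N_T^-$ is a right inverse
of~$N$, and the weights sum to~$1$.  Therefore
\begin{equation}\label{eq:inverse}
  M^+M=1\qquad\text{and}\qquad NN^+=1.
\end{equation}
The next lemma is the only place where the particular weights matter.

\begin{lemma}\label{l:cramer}
If $M^\top v=0$, then $M^+v=0$.
\end{lemma}
\begin{proof}
Let $M'$ be $M$ with column~$j$ replaced by~$v$.  By Cramer's rule,
entry~$j$ of $M_S^-v$ is $\det M'_S/\det M_S$.  So by Cauchy--Binet,
\[
  \Delta\cdot(M^+v)_j=\sum_S\det M_S\det M'_S=\det(M^\top M').
\]
Column~$j$ of $M^\top M'$ is $M^\top v=0$.
\end{proof}

\begin{prop}\label{p:split}
If $\kk$ is torsionless for~$K$, then the maps
\[
  h=N_i^+M_{i-1}^+\colon\wt C_{i-1}K\to\wt C_iK
\]
form a splitting of $\wt C_\bullet K$.  For $\tau\in K_i$ and
$\sigma\in K_{i-1}$,
\begin{align*}
  (1-\del h)\tau
  &=\frac1{\Delta_i^SK}\sum_S\det(M_S)^2\rim_S(\tau),\\
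  h\sigma
  &=\frac1{\Delta_{i-1}^SK\cdot\Delta_i^TK}
    \sum_{(S,T)}\det(M_S)^2\det(N_T)^2\shrub_{ST}(\sigma),\\
  (1-h\del)\sigma
  &=\frac1{\Delta_{i-1}^TK}\sum_T\det(N_T)^2\circuit_T(\sigma),
\end{align*}
where the sums are over stake sets in~$K_i$, hedges of dimension~$i$,
and shrubberies in~$K_{i-1}$, respectively.
\end{prop}
\begin{proof}
By \eqref{eq:factor} and~\eqref{eq:inverse}, on $\wt C_iK$ we have
\begin{equation}\label{eq:proj}
  \del h=M_iM_i^+\qquad\text{and}\qquad h\del=N_i^+N_i.
\end{equation}
Using \eqref{eq:inverse} again gives $\del h\del=\del$ and $h\del
h=h$.  Since $N_iM_i=0$, Lemma~\ref{l:cramer} for~$N_i^\top$ gives
$(N_i^\top)^+M_i=0$, that is, $M_i^\top N_i^+=0$.  The lemma for~$M_i$
now gives $M_i^+N_i^+=0$.  Hence
$h^2=N_{i+1}^+(M_i^+N_i^+)M_{i-1}^+=0$.

For a stake set~$S$, the chain $MM_S^-v$ is a boundary that agrees
with~$v$ on~$S$.  For a shrubbery~$T$, the map $N_T^-$ takes values
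in~$\kk\{T\}$, and $\del N_T^-=MNN_T^-=M$.  So by
Definition~\ref{d:chains},
\begin{equation}\label{eq:single}
  \rim_S=1-MM_S^-,\quad
  \shrub_{ST}=N_T^-M_S^-,\quad
  \circuit_T=1-N_T^-N.
\end{equation}
Average these three equations, using Remark~\ref{r:field}, and compare
with \eqref{eq:proj} and the definition of~$h$.
\end{proof}

\section{Cubes in the staircase}\label{s:cubes}

\begin{defn}\label{d:cubes}
For $\cc\in\NN^n$, let $C^\cc=\bigoplus_{\bb\preceq\cc}\wt C_\bullet
K^\bb$.  Write $(\bb,\tau)$ for the basis vector given by $\tau\in
K^\bb$, and place it in homological degree~$|\tau|$.  The simplicial
boundary~$\del$ acts on each summand.  Define $d=d_1+\dots+d_n$
on~$C^\cc$ by
\[
  d_k(\bb,\tau)=
  \begin{cases}
  \varepsilon(k,\tau)\,(\bb-\ee_k,\tau\minus k)&\text{if }k\in\tau,\\
  0&\text{otherwise.}
  \end{cases}
\]
Here $\tau\minus k$ is a face of $K^{\bb-\ee_k}$ because
$(\bb-\ee_k)-(\tau\minus k)=\bb-\tau$.
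\end{defn}

\begin{lemma}\label{l:cubes}
The map $\theta=d-\del$ is a differential on~$C^\cc$.  If
$\xx^\cc\notin I$, then $C^\cc=0$.  If $\xx^\cc\in I$, then the
homology of $(C^\cc,\theta)$ is~$\kk$, in degree~$0$, and all basis
vectors $(\bb,\varnothing)$ represent the same nonzero class.
\end{lemma}
\begin{proof}
Let $X\subseteq\RR^n$ be the union of the boxes $[\aa,\cc]$ with
$\aa\preceq\cc$ and $\xx^\aa\in I$, subdivided into unit lattice
cubes.  The cube $[\bb-\tau,\bb]$ lies in~$X$ exactly when
$\bb\preceq\cc$ and $\tau\in K^\bb$.  So the cubes of~$X$ are the
basis vectors $(\bb,\tau)$.

Orient each cube as the product of its edges in increasing order
of~$k\in\tau$, with every edge directed downward.  In direction~$k$,
the lower facet $(\bb-\ee_k,\tau\minus k)$ then has sign
$\varepsilon(k,\tau)$, and the upper facet $(\bb,\tau\minus k)$ has
the opposite sign.  Thus $(C^\cc,\theta)$ is the unreduced cellular
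chain complex of~$X$.  Finally, $X$ is empty if $\xx^\cc\notin I$.
Otherwise it is star-shaped about~$\cc$, hence contractible.
\end{proof}

\section{Cancellation by a unipotent automorphism}\label{s:cancel}

\begin{lemma}\label{l:cancel}
Let $\del$ and $\theta=d-\del$ be differentials of degree~$-1$ on a
graded vector space~$C$.  Let $h$ be a splitting of $(C,\del)$ such
that $dh$ is nilpotent.  Then
\[
  D=(1-h\del)(1-dh)^{-1}d\,(1-\del h)
\]
takes values in $\ker\del$, kills $\del C$, and induces a differential
on $H=H(C,\del)$.  There is a quasi-isomorphism
$\pi\colon(C,\theta)\to(H,D)$ with $\pi(z)=[z]$ whenever $\del
z=hz=0$.
\end{lemma}
\begin{proof}
The first two claims hold because $\del(1-h\del)=0=(1-\del h)\del$.

Define $p\colon C\to H$ by $p(v)=[v-h\del v]$.  It takes each
$\del$-cycle to its class, so it is surjective.  It kills $hC$ and
$\del C$, and $p(v)=0$ implies $v\in h\del v+\del C$.  As $\del C=\del
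hC$, this shows that $\ker p=hC+\del hC$.

The automorphism $u=1-dh$ fixes $\ker h$ pointwise.  From $h^2=0$ and
$h\del h=h$ we get
\[
  uh=h\qquad\text{and}\qquad u\del h=-\theta h.
\]
So $\pi=pu^{-1}$ is surjective with kernel $E=hC+\theta hC$, and
$\pi(z)=[z]$ if $\del z=hz=0$.

The subspace $E$ is stable under~$\theta$, and it is acyclic.  Indeed,
if $hv+\theta hw$ is a $\theta$-cycle, then $u\del hv=-\theta hv=0$.
Hence $hv=h\del hv=0$, and the cycle is $\theta(hw)$.  Therefore $\pi$
is a quasi-isomorphism for the differential that $\theta$ induces on
$H\cong C/E$.

To compute that differential, take a $\del$-cycle~$y$ and set
$z=(1-\del h)y$.  Then $\del z=hz=0$, so $\pi(z)=[z]=[y]$.  The
differential sends this class to $\pi(\theta z)=pu^{-1}dz=[Dy]$.
\end{proof}

\section{Minimal resolutions from hedge averages}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:sylvan}]
Fix $\cc\in\NN^n$.  Let $h$ act on each summand of~$C^\cc$ by the
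splitting in Proposition~\ref{p:split}.  The maps $\del$ and~$h$
preserve the lattice point, while $d_k$ lowers it by~$\ee_k$.  So $dh$
is nilpotent, and Lemma~\ref{l:cancel} applies to~$C^\cc$, where
$\theta$ is a differential by Lemma~\ref{l:cubes}.

\smallskip
\emph{The matrix of~$D$.}
Expand $(1-dh)^{-1}d=d+dhd+dhdhd+\cdots$ and $d=\sum_kd_k$.  The block
of~$D$ from $\wt C_iK^\bb$ to $\wt C_{i-1}K^\aa$ vanishes unless
$\aa\prec\bb$, in which case it is
\[
  \sum_{\lambda\in\Lambda(\aa,\bb)}
  (1-h\del)\,d_{k_\ell}\,h\,d_{k_{\ell-1}}\cdots
  d_{k_2}\,h\,d_{k_1}\,(1-\del h).
\]
Substitute the averages from Proposition~\ref{p:split} for the
$\ell+1$ factors involving~$h$.  The denominators multiply
to~$\Delta_{i,\lambda}$, and a choice of one summand from each average
is a hedgerow.  For a fixed hedgerow, the nonzero terms in the
$\sigma\tau$ entry of the matrix product are indexed by the sequences
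of faces in Definition~\ref{d:fence}, and each term is
$w_\varphi/\Delta_{i,\lambda}$.  So the block is~$D^{\aa\bb}$.  Taking
$\cc=\bb$, Lemma~\ref{l:cancel} shows that $D^{\aa\bb}$ takes values
in cycles and kills boundaries.

\smallskip
\emph{Exactness.}
The degree~$\cc$ part of~$F_i$ is $\bigoplus_{\bb\preceq\cc}\wt
H_{i-1}K^\bb\otimes\xx^{\cc-\bb}$.  Dropping the monomials identifies
the degree~$\cc$ part of~$F_\bullet$, including its maps, with
$(H(C^\cc,\del),D)$.  By Lemmas~\ref{l:cancel} and~\ref{l:cubes},
$F_\bullet$ is a complex with no homology in positive homological
degree.

\smallskip
\emph{The augmentation.}
The space $\wt H_{-1}K^\aa$ is nonzero only if
$K^\aa=\{\varnothing\}$.  So $F_0$ has one basis element
$g_\aa=[\varnothing]\otimes1$ for each minimal generator~$\xx^\aa$
of~$I$, and $g_\aa\mapsto\xx^\aa$ defines a surjection $F_0\to I$.
For such $\aa\preceq\cc$, both $\del$ and~$h$ kill
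$(\aa,\varnothing)$, so $\pi(\aa,\varnothing)=\xx^{\cc-\aa}g_\aa$.
These elements form a basis of~$(F_0)_\cc$, and by Lemma~\ref{l:cubes}
they all have the same nonzero class modulo the image of~$F_1$.  In
degree~$\cc$ that image therefore consists of the linear combinations
whose coefficients sum to~$0$.  This is exactly the kernel of $F_0\to
I$ in degree~$\cc$.

The resolution is minimal because $\xx^{\bb-\aa}$ is nonconstant when
$\aa\prec\bb$.
\end{proof}

\section{Noncanonical resolutions over any field}\label{s:noncanonical}

Now let $\kk$ be arbitrary.  Single hedges can replace the averages,
with a disjointness condition in place of Lemma~\ref{l:cramer}.

\begin{defn}\label{d:community}
A \emph{community} in~$K$ is a choice, for every~$i$, of a stake set
$S_i\subseteq K_i$ and a shrubbery $T_i\subseteq K_i$ with $S_i\cap
T_i=\varnothing$.
\end{defn}

\begin{cor}[{\cite[Corollary~9.5]{EMO20}}]\label{c:noncanonical}
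Fix a community in each~$K^\bb$, thereby fixing one hedgerow on each
lattice path for each~$i$.  In Definition~\ref{d:sylvan}, sum only
over fences with these hedgerows, and replace every determinant and
every $\Delta_{i,\lambda}$ by~$1$.  The conclusions of
Theorem~\ref{t:sylvan} hold for the resulting maps over any field.
\end{cor}
\begin{proof}
Define $M_i$ and~$N_i$ using bases of the spaces~$\wt B_iK$
over~$\kk$, and set $h=N_{T_i}^-M_{S_{i-1}}^-$ on~$\wt C_{i-1}K$.
Equations \eqref{eq:inverse} and~\eqref{eq:proj} hold with $M_{S_i}^-$
and~$N_{T_i}^-$ in place of $M_i^+$ and~$N_i^+$.  Also
$M_{S_i}^-N_{T_i}^-=0$, because $S_i\cap T_i=\varnothing$.  So $h$ is
a splitting.  By~\eqref{eq:single}, the maps $1-\del h$, $h$, and
$1-h\del$ give the hedge rims, shrubs, and circuits of the community.
Section~\ref{s:proof} now applies with one summand in each average.
\end{proof}

\end{document}
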